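\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathsf g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Ent}{Ent}

\title{Metastable polycrystals and logarithmically slow relaxation\\ in a two-dimensional Potts model with general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a ferromagnetic Potts model on the square lattice whose Glauber dynamics has a very large number of metastable states besides the pure phases, at every fixed low temperature. The interaction is nearest-neighbor, isotropic and translation invariant, and its $32$ ground states are related by symmetry. The new states are polycrystals, held together by a rigid network of domain walls. On the torus of side $L$, the coarsest ones survive for a time $e^{cL}$. For $C(\log t)^3\le L\le t$, at least $\exp(cL^2/(\log t)^6)$ of them survive until time $t$. In large volumes, the worst-case excess free energy per site at time $t$ lies between $c(\log t)^{-3}$ and $C(\log t)^{-1}$. Thus the pinning of domain structures proposed by Lifshitz and Safran can occur in two dimensions, without disorder or frustration.
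\end{abstract}

\tableofcontents

\section{Introduction}

The study of a metastable system begins with a list of the states in which it can be trapped. For a homogeneous planar ferromagnet the expected list is short, and consists of the pure phases. Domain walls in the plane are rough at every positive temperature, so the lattice cannot hold them in place. One therefore expects a pattern of domains of size $R$ to coarsen in a time polynomial in $R$, and tunneling between pure phases to be the only exponentially slow process. We show that this picture can fail.

Our setting is the $q$-state Potts model with general interactions,
\begin{equation}\label{e_gen}
-\sum_{i}J_{ii}\,\#\{\text{edges with colors }i,i\}+\sum_{i<j}J_{ij}\,\#\{\text{edges with colors }i,j\},\qquad J_{ij}>0 .
\end{equation}
Bet, Gallo and Kim \cite{BGK} analyzed this Hamiltonian for $q=3$, on a fixed torus and as $\beta\to\infty$. For their couplings, every configuration that is not monochromatic has a small stability level. They asked how general the metastable behavior can become for larger $q$. We keep the temperature fixed and let the volume grow. For one explicit choice of the couplings, with $q=32$, we prove the following.
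\begin{enumerate}
\item[(P1)] On the torus of side $L$ there are states in which no phase dominates and whose lifetime is $e^{cL}$. This is the same exponential order as the tunneling time.
\item[(P2)] Such states exist for all grain sizes down to $(\log L)^3$. Their number is exponential in the number of grains.
\item[(P3)] In large or infinite volume, grains of size $(\log t)^3$ can persist until time $t$. The worst-case free energy decays only as a power of $1/\log t$. Up to the value of that power, no nearest-neighbor model on $\Z^2$ with finite couplings is slower.
\end{enumerate}

The mechanism is as follows. The model has six types of cheap wall, and a wall can change type only where all six types meet. We arrange the walls along a triangular lattice, with the six types at every vertex. The walls then form three families of lines that are forced to remain concurrent. Any small displacement of the vertices, other than a translation, bends some lines and raises the free energy. The restoring force is essentially entropic. Our lines are not parallel to the axes, so a slight bend leaves the minimal energy unchanged and only reduces the number of staircases.

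\paragraph{Mathematical obstacles}
The first obstacle is that a junction of six walls might split. We exclude this by a parity argument (Lemma~\ref{l_star}).

The second is that a network with $k^2$ grains may fail at any one of them. The barrier against a local failure is of the order of the grain size, whereas the error in a global estimate of the free energy grows like $k^2$. We therefore compare networks that differ only in a hexagon, of arbitrary size, using the exact surface tension. This shows that the vertices almost minimize an elastic energy at every scale (Proposition~\ref{p_comp}).

The third is that this energy controls averages only, and allows the network to drift. We obtain a pointwise bound on the strain from a regularity theorem for almost minimizers of a nonlinear elliptic system under a gradient constraint (Proposition~\ref{p_reg}). The resulting set of configurations is a well whose boundary is rarely visited.

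\paragraph{Literature on the Potts model}
Lifshitz \cite{Lif} and Safran \cite{Saf} argued that domain structures can become pinned when at least $d+1$ phases coexist in dimension $d$, and Safran predicted logarithmic growth. Simulations of the standard planar Potts model show growth like $t^{1/2}$, interrupted in some samples by long-lived symmetric patterns \cite{FC}. Holm, Srolovitz and Cahn \cite{HSC} reported arrested grain growth in simulations with stable fourfold junctions. The mechanical stability of wall lattices, including the triangular lattice with sixfold junctions, has been discussed in cosmology \cite{BCCM,BCM}. These works contain the macroscopic idea used here. Local minimality of deterministic networks is studied in \cite{FHLS}. Shore, Holzer and Sethna \cite{SHS} argued for logarithmic coarsening in a three-dimensional model with competing interactions, through a mechanism that needs facets. We know of no earlier proof of (P1), (P2) or (P3) for a translation-invariant planar ferromagnet at positive temperature.

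\paragraph{Literature on metastability}
The general theory is presented in \cite{OV,BdH}. Tunneling in the Potts model as $\beta\to\infty$ is treated in \cite{NZ}. At fixed temperature, nucleation in the Ising model was analyzed in \cite{SS}, and slow mixing of the planar Potts model in \cite{GL}. Several results for the Ising model support the view that the pure phases are the only obstruction to fast relaxation. They include fast mixing from a random ground state \cite{GSi}, rapid phase ordering \cite{GSl}, and polynomial mixing with plus boundary conditions \cite{GG}. The amount of information retained by Glauber dynamics was studied in \cite{GBP}. A planar model with many long-lived states was recently built in \cite{BDLT} by placing spins on a designed subset of the lattice. That model is stable under general perturbations. Ours is homogeneous, and relies on exact phase coexistence.

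Two of our tools are classical. The renewal analysis of a single wall follows \cite{DKS,CIV}, and the regularity proof follows the compactness method of \cite{Ev,AL}. We prove the versions that we need.

\paragraph{Open problems}
Our initial states are prepared. We make no claim about a quench from infinite temperature, and the simulations in \cite{AMMMO} suggest that rigid networks do not form from random data. We have not tried to minimize $q$. We expect, but do not prove, that the exponent $3$ in (P3) can be replaced by $1$.

\paragraph{Outline}
Section~\ref{s2} defines the model. Section~\ref{s3} states the results and deduces them from one equilibrium theorem. Section~\ref{s4} treats a single wall and a single junction. Section~\ref{s5} defines the wells and compares them with an elastic network. Section~\ref{s6} completes the proof.

\section{Model description}\label{s2}

The colors are the $32$ elements of the group
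\[
G:=(\Z/2\Z)^6\big/\langle(1,1,1,1,1,1)\rangle .
\]
The classes $\g_1,\dots,\g_6$ of the unit vectors are called \emph{generators}. Every permutation of them extends to an automorphism of $G$, and
\begin{equation}\label{e_rel}
\textstyle\sum_j n_j\g_j=0\quad\text{if and only if}\quad n_1,\dots,n_6\text{ have the same parity.}
\end{equation}
Put $\gamma(0)=0$, $\gamma(\g_j)=1$, and $\gamma(g)=4$ for all other $g\in G$. On the torus $\Lambda=(\Z/L\Z)^2$ define
\[
H(\sigma):=\sum_{x\sim y}\gamma(\sigma_x+\sigma_y),\qquad \mu(\sigma)\propto e^{-\beta H(\sigma)},\qquad \sigma\in G^\Lambda .
\]
Up to an additive constant, $H$ is \eqref{e_gen} with $J_{ii}=\frac12$ and $J_{ij}\in\{\frac12,\frac72\}$.

The process $(X_t)_{t\ge0}$ is the continuous-time Metropolis dynamics. Each site proposes a uniformly chosen color at rate one, and the proposal is accepted with probability $\min(1,e^{-\beta\Delta H})$. The same rule defines the dynamics on $\Z^2$.

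We describe configurations by their walls on the dual lattice, which we identify with $\Lambda$ or $\Z^2$. A \emph{chain} is a finitely supported map $\eta$ from dual edges to $G$. Its \emph{edges} are those in its support, and its \emph{vertices} are their endpoints. Set
\[
E(\eta):=\sum_e\gamma(\eta(e)),\qquad \partial\eta(x):=\sum_{e\ni x}\eta(e).
\]
The chain is \emph{closed} if $\partial\eta=0$. A \emph{contour} is a nonzero closed chain with connected support. At most $C^n$ connected chains of energy $n$ contain a given vertex.

A configuration $\sigma$ defines a closed chain $d\sigma$, equal to $\sigma_x+\sigma_y$ on the edge dual to $\{x,y\}$, and $H(\sigma)=E(d\sigma)$. The components of $d\sigma$ are the \emph{contours of $\sigma$}. A closed chain on $\Lambda$ has the form $d\sigma$ exactly when it is \emph{null-homologous}, that is, when its sums across one horizontal and one vertical circle vanish. It then comes from $32$ configurations.

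\section{Main results}\label{s3}

In this section $\beta\ge\beta_0$ is fixed, where $\beta_0$ is a large absolute constant. The constants $c,C>0$ depend only on $\beta$.

\subsection{Metastable states}

We call $\sigma$ \emph{ordered in $Q$} if some color occupies at least three quarters of $Q$. By the Peierls argument, each pure phase is ordered in a large square with high probability. For $\cA\subset G^\Lambda$, let $\partial\cA$ be the set of $\sigma\in\cA$ that can be moved out of $\cA$ by changing one spin.

\begin{theorem}[Metastable polycrystals]\label{t_main}
There are $c,C>0$ with the following property. Let $k$ be a positive multiple of $4$, and suppose that
\begin{equation}\label{e_range}
R:=\frac{L}{3k}\ge C(\log k)^2\log L .
\end{equation}
Put $T:=\exp\big(cR/(\log k)^2\big)$. Then there are $N\ge2^{k^2/3}$ disjoint, nonempty, translation-invariant sets $\cA_1,\dots,\cA_N\subset G^\Lambda$ such that, with $\nu_i:=\mu(\,\cdot\mid\cA_i)$:
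\begin{enumerate}
\item[\emph{(a)}] $\nu_i(\partial\cA_i)\le T^{-4}$;
\item[\emph{(b)}] $\nu_i(\sigma\text{ is ordered in }Q)\le T^{-4}$ if $Q=\Lambda$ or if $Q$ is a square of side at least $CR$;
\item[\emph{(c)}] every $\sigma\in\cA_i$ has a contour with at least $L^2/R$ vertices.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{s6.3}. Here $R$ is the grain size. We enlarge $C$ so that \eqref{e_range} implies $T\ge L^2$.

\subsection{Transition time and small eigenvalues}

\begin{theorem}[Lifetime and spectrum]\label{t_life}
In the setting of Theorem~\ref{t_main}, the following statements hold.
\begin{enumerate}
\item[\emph{(a)}] Let $X_0$ have law $\nu_i$. With probability at least $1-1/T$, for all $t\le T$ the configuration $X_t$ belongs to $\cA_i$ and is not ordered in $\Lambda$. For $t\le T$, the law of $X_t$ is within $1/T$ of $\nu_i$ in total variation.
\item[\emph{(b)}] The generator has at least $N$ eigenvalues in $[-1/T,0]$.
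\end{enumerate}
\end{theorem}

\begin{proof}
The dynamics that rejects all moves out of $\cA_i$ is stationary under $\nu_i$. It agrees with $X$ until the first such move. The expected number of updates before time $T$ is $L^2T\le T^2$, so (a) follows from Theorem~\ref{t_main}(a),(b) by a union bound.

The Dirichlet form of $f=\sum_ia_i\mathbf 1_{\cA_i}$ is at most $2L^2\sum_ia_i^2\mu(\partial\cA_i)\le\mu(f^2)/T$. The min-max principle gives (b).
\end{proof}

\begin{corollary}\label{c_count}
\begin{enumerate}
\item[\emph{(a)}] For all large $L$ there are initial states from which the dynamics does not become ordered before time $e^{cL}$, with probability at least $1-e^{-cL}$. More than $32$ eigenvalues lie in $[-e^{-cL},0]$.
\item[\emph{(b)}] If $t$ is large and $C(\log t)^3\le L\le t$, then at least $\exp(cL^2/(\log t)^6)$ eigenvalues lie in $[-1/t,0]$. One can encode $cL^2/(\log t)^6$ bits in $X_0$ and recover them from $X_t$ with error probability at most $1/t$.
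\end{enumerate}
\end{corollary}

\begin{proof}
For (a) take $k=4$. For (b) take the largest multiple $k$ of $4$ for which $R\ge K(\log t)^3$, where $K$ is a large constant. Then \eqref{e_range} holds and $T\ge t$. The message is the index $i$.
\end{proof}

The order $e^{cL}$ is optimal, since the mixing time is at most $e^{CL}$ by the canonical path bound \cite{Mar}.

\subsection{Relaxation in large and infinite volume}

Let $\rho_t^\sigma$ be the law of $X_t$ when $X_0=\sigma$, and let $\Ent$ denote relative entropy. The worst-case excess free energy per site, in units of the temperature, is
\[
F_L(t):=L^{-2}\max_\sigma\Ent(\rho^\sigma_t\mid\mu).
\]

\begin{theorem}[Logarithmically slow relaxation]\label{t_slow}
The following statements hold for all large $t$.
\begin{enumerate}
\item[\emph{(a)}] There is a translation-invariant initial law on $\Z^2$ such that, at each time $s\le t$, the probability that $X_s$ is ordered in a given square of side $\lceil C(\log t)^3\rceil$ is at most $3/t$.
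\item[\emph{(b)}] For all $L\ge t^2$,
\[
\frac{c}{(\log t)^3}\le F_L(t)\le\frac{C}{\log t}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t_main} with $R=\lceil K(\log t)^3\rceil$ and $k=4\lceil t\rceil$, on the torus of side $L_0=3kR$. For large $K$, condition \eqref{e_range} holds and $T\ge t$. Extend a sample of $\nu_1$ periodically to $\Z^2$.

The expected number of paths of $n$ successive updates that reach a given site before time $t$ is at most $(4t)^n/n!$. So, except with probability $e^{-t}$, the spins in a square of side $O(R)$ up to time $t$ are determined by the initial state and the updates within distance $20t$. That region embeds in the torus of side $L_0$. By Theorem~\ref{t_life}(a), the law of $X_s$ in the square is within $2/t$ of that of $\nu_1$. Theorem~\ref{t_main}(b) now gives (a).

For (b), restrict the periodic sample to $[0,L)^2$ and use it as the initial state on $\Lambda$. The same comparison holds around at least half of the sites, namely those far from the seams. Let $Y$ count the dual vertices that belong to contours with at least $R$ vertices. Whether a vertex is counted is decided within distance $R+1$ of it. Under $\nu_1$ it is counted with probability at least $1/R$, by Theorem~\ref{t_main}(c) and translation invariance. Hence $\mathbb E\,Y(X_t)\ge L^2/(4R)$, and the same is true for some deterministic initial state $\sigma$.

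Erasing all the large contours leaves a null-homologous chain. Therefore
\[
\mu(e^Y)\le\prod_{\Gamma:\,E(\Gamma)\ge R}\big(1+e^{-(\beta-1)E(\Gamma)}\big)\le\exp(L^2e^{-R}),
\]
where the product is over contours. The inequality $\Ent(\rho\mid\mu)\ge\rho(Y)-\log\mu(e^Y)$ gives the lower bound. The upper bound is general and is proved in the Appendix.
\end{proof}

\section{Walls and stars}\label{s4}

We fix absolute constants $1\gg\kappa\gg\alpha\gg\delta>0$, each small in terms of the preceding ones. In particular $\delta\ll\alpha^2$. We then take $\beta_0$ large and put $\varepsilon:=e^{-\beta/5}\ll\delta$. From now on $c$, $C$ and the constants in $O(\cdot)$ are absolute, and do not depend on $\kappa,\alpha,\delta,\beta$. Constants $c_\beta,C_\beta$ may depend on all four. We use an integer $r$ such that
\begin{equation}\label{e_r}
C_\beta\log L\le r\le c_\beta R/(\log k)^2,
\end{equation}
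with $C_\beta$ large and $c_\beta$ small. In particular $r\le\delta R/10$.

\subsection{Cluster expansion}

Consider the gas of vertex-disjoint contours with activities $e^{-\beta E}$. Let $\Psi(\eta)$ be the logarithm of the probability that no contour of this gas meets a vertex of the chain $\eta$. The Koteck\'y--Preiss theorem \cite{KP} gives
\begin{equation}\label{e_ce}
\Psi(\eta)=\sum_{\Delta\text{ meets }\eta}\phi(\Delta),\qquad \sum_{\Delta\ni x}|\phi(\Delta)|\,e^{\beta|\Delta|/2}\le1 .
\end{equation}
Here $\Delta$ runs over connected sets of at least four vertices. The function $\phi$ is invariant under lattice symmetries, and for $|\Delta|<L$ it is the same on $\Lambda$ and on $\Z^2$. We write
\[
w(\eta):=e^{-\beta E(\eta)+\Psi(\eta)} .
\]

\subsection{Walls}

For $x\in\Z^2$ define the \emph{level} $\ell(x)=x_1+x_2$ and the \emph{height} $h(x)=x_1-x_2$. \emph{Column $j$} is the set of edges between levels $j$ and $j+1$. A column is \emph{single} for a chain if it contains exactly one edge of that chain.

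Fix a generator $\g$ and a point $x$ with $n:=\ell(x)\ge1$. A \emph{wall from $0$ to $x$} is a connected chain $W$ in the slab $\{0\le\ell\le n\}$ whose boundary equals $\g$ at $0$ and at $x$ and vanishes elsewhere. The sum of $W$ over each column of the slab is $\g$. Let $\Psi^\circ(W)$ be the sum in \eqref{e_ce} restricted to sets $\Delta$ contained in the slab. The \emph{weight} of $W$ is $e^{-\beta E(W)+\Psi^\circ(W)}$. The total weight $Z(x)$ of these walls does not depend on $\g$.

Let $s=h(x)/n$. We call $W$ \emph{$b$-straight} if every run of consecutive non-single columns is shorter than $\alpha b$, and every vertex $y$ of $W$ satisfies
\[
|h(y)-s\ell(y)|\le\alpha\big(b+\min\{\ell(y),n-\ell(y)\}\big).
\]

\begin{lemma}[Surface tension]\label{l_wall}
There is a real analytic function $P$ with $P(\theta)=\log(2\cosh\theta)+O(\varepsilon)$ in $C^3[-\frac32,\frac32]$ such that the following holds. For $|s|\le\frac12$ define $\theta$ by $P'(\theta)=s$, and put
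\[
I(s):=\theta s-P(\theta),\qquad \tau(x):=\ell(x)\big[\beta+I(h(x)/\ell(x))\big].
\]
If $n=\ell(x)$ is large and $|h(x)|\le n/2$, then
\[
cn^{-1/2}e^{-\tau(x)}\le Z(x)\le Ce^{-\tau(x)} .
\]
The walls that are not $b$-straight have total weight at most $Cn\,e^{-\tau(x)-\alpha^2b}$.
\end{lemma}

\begin{proof}
\textbf{(Step 1: renewal.)} Expand $e^{\Psi^\circ(W)}=\sum_{\mathcal D}\prod_{\Delta\in\mathcal D}(e^{\phi(\Delta)}-1)$, where $\mathcal D$ runs over finite families of subsets of the slab that meet $W$. Call a column \emph{free} for $(W,\mathcal D)$ if it is single and no $\Delta\in\mathcal D$ has vertices on both sides of it. A \emph{block} is a pair $(W,\mathcal D)$ with no free column, or a single vertex, which has weight one. Cutting at the free columns writes each pair uniquely as an alternating sequence of blocks and single edges. Every such sequence occurs, and the signed weights multiply.

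In a block with $m\ge1$ columns and energy $E$, every column has energy at least two or is crossed by some $\Delta$. Hence $(E-m)+\sum_{\Delta\in\mathcal D}|\Delta|\ge m$. By \eqref{e_ce}, the sum over $\mathcal D$ of $\prod_\Delta|e^{\phi(\Delta)}-1|e^{\beta|\Delta|/4}$ is at most $C^E$. It follows that
\begin{equation}\label{e_block}
e^{\beta m}\sum_{\text{blocks with $m$ columns}}|\text{weight}|\,e^{4E}\le e^{-\beta m/4}\sum_{E\ge m}C^Ee^{-3\beta(E-m)/4}\le\varepsilon^m .
\end{equation}

Let $Z_n(\theta):=e^{\beta n}\sum_{\ell(x)=n}Z(x)e^{\theta h(x)}$ and $Z_0:=1$. Let $\zeta(z,\theta)$ be the generating function of the corresponding sums over blocks. Then
\begin{equation}\label{e_gf}
\sum_{n\ge0}Z_n(\theta)z^n=\frac{\zeta(z,\theta)}{1-2z\cosh\theta\;\zeta(z,\theta)},
\end{equation}
and $\zeta=1+O(\varepsilon)$ for $|z|\le2$ and $|\Re\theta|\le2$.

If also $|\Im\theta|\le1$, then $|2\cosh\theta|\ge2\cos1>1$. By Rouch\'e's theorem the denominator has exactly one zero in $|z|\le2$, and this zero is $e^{-P(\theta)}=(1+O(\varepsilon))/(2\cosh\theta)$. This defines an analytic function $P$, real on the real axis. Cauchy's estimates bound its derivatives. Taking the residue gives
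\begin{equation}\label{e_Zn}
Z_n(\theta)=(1+O(\varepsilon))e^{nP(\theta)}+O(2^{-n}),
\end{equation}
with a prefactor that is analytic in $\theta$ and independent of $n$.

\textbf{(Step 2: bounds on $Z(x)$.)} Choose $\theta$ with $P'(\theta)=h(x)/n$, so that $|\theta|<1$. The upper bound follows from \eqref{e_Zn}. For the lower bound, since $h(x)\equiv n \pmod 2$,
\[
Z(x)e^{\beta n+\theta h(x)}=\frac1\pi\int_{-\pi/2}^{\pi/2}Z_n(\theta+iu)e^{-iuh(x)}\,du .
\]
For $|u|\le\frac12$ we have $\Re P''(\theta+iu)\ge c$. Laplace's method shows that this range contributes at least $cn^{-1/2}e^{nP(\theta)}$. For $|u|\ge\frac12$ we have $|\cosh(\theta+iu)|\le(1-c)\cosh\theta$. Then \eqref{e_gf} is bounded on a disc of radius $(1+c')e^{-P(\theta)}$, so this range contributes exponentially less.

\textbf{(Step 3: straightness.)} Fix a level $j$ and $|\xi|\le\frac12$. Let $m_j(W)$ be the length of the maximal run of non-single columns that touches level $j$. Sum over all walls of length $n$, with arbitrary endpoint $x'$, and split each pair $(W,\mathcal D)$ at the block that contains level $j$. That block contains the run, and we bound it by \eqref{e_block}. The part before it, if it has length $j'\ge1$, sums exactly to $2\cosh(\theta+\xi)Z_{j'-1}(\theta+\xi)$. The part after it sums in the same way, with $\theta$ in place of $\theta+\xi$. Since $P>0$, we obtain
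\[
e^{\beta n}\sum_W\text{weight}(W)\,e^{\theta h(x')+m_j(W)}\sum_{y\in W,\ \ell(y)=j}e^{\xi h(y)}\le Ce^{jP(\theta+\xi)+(n-j)P(\theta)} .
\]

Now keep only the terms with $x'=x$, and use $P(\theta+\xi)\le P(\theta)+s\xi+\xi^2$. With $\xi=\pm\alpha$, the walls that have a vertex $y$ at level $j$ with $|h(y)-sj|>\alpha(b+j)$ weigh at most $Ce^{-\tau(x)-\alpha^2b}$. With $\xi=0$, those with $m_j\ge\alpha b$ weigh at most $Ce^{-\tau(x)-\alpha b}$. The symmetry $y\mapsto x-y$ exchanges $j$ and $n-j$. Summing over $j$ finishes the proof.
\end{proof}

We define walls between other points by translation and by reflection in the axes, and we set $\tau(x)=\tau(|x_1|,|x_2|)$. We shall use the six directions $\pm d_1,\pm d_2,\pm d_3$, where
\[
d_1=(2,1),\qquad d_2=(1,2),\qquad d_3=d_1-d_2=(1,-1).
\]
For such a direction $d$, let $\ell_d$ and $h_d$ be the level and the height after the axis reflections that put $d$ in the first quadrant. Set
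\[
s_d:=h_d(d)/\ell_d(d)\in\{0,\pm\tfrac13\},\qquad \dev_d:=h_d-s_d\ell_d,\qquad t_d:=\nabla\tau(d).
\]
If $P'(\theta_d)=s_d$, then
\begin{equation}\label{e_t}
t_d\cdot x=(\beta-P(\theta_d))\,\ell_d(x)+\theta_dh_d(x),\qquad t_{-d}=-t_d .
\end{equation}
The same formula shows that $\nabla\tau(x)=t_d+O(\delta)$ when the direction of $x$ is within $O(\delta)$ of that of $d$.

\subsection{Stars}

A \emph{star} centered at $p\in\Z^2$ is a connected chain $J$ in $\{|x-p|_1\le2r\}$ whose boundary equals $\g_1,\dots,\g_6$ at six distinct points $x_1,\dots,x_6$ and vanishes elsewhere. The points are not prescribed. Its \emph{tilted weight} is
\[
u(J):=\exp\Big(-(\beta-\varepsilon)E(J)+\sum_{i=1}^3t_{d_i}\cdot(x_i-x_{i+3})\Big).
\]

For $i\le3$, adding coordinates $i$ and $i+3$ defines a homomorphism $\pi_i:G\to\Z/2\Z$. The set of edges on which $\pi_i\circ J=1$ has odd degree exactly at $x_i$ and $x_{i+3}$. It therefore contains a self-avoiding path $\lambda_i$ from $x_{i+3}$ to $x_i$, and we fix one.

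A step of $\lambda_i$ is \emph{backward} if it decreases $\ell_{d_i}$, and \emph{forward} otherwise. An edge of $J$ is \emph{regular} if it lies on some $\lambda_i$ and carries a generator. It then carries $\g_i$ or $\g_{i+3}$ and lies on no other path. Let $m$ be the number of irregular edges, and let $b$ be the total number of backward steps. The star is \emph{good} if
\[
m+b\le\alpha r\qquad\text{and}\qquad|\dev_{d_i}(y-x_{i+3})|\le\alpha r\quad\text{for all }i\le3,\ y\in\lambda_i .
\]

\begin{lemma}[Junctions do not split]\label{l_star}
\begin{enumerate}
\item[\emph{(a)}] Every star has a vertex $z$ within graph distance $m$ of each of $\lambda_1,\lambda_2,\lambda_3$. Every vertex of the star is within distance $m$ of one of these paths.
\item[\emph{(b)}] For a given center, $\sum_Ju(J)\le e^{\delta r}$ and $\sum_{J\text{ not good}}u(J)\le e^{-\alpha^2r/20}$.
\end{enumerate}
\end{lemma}

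\begin{proof}
(a) Partition the vertices of $J$ into the components $\mathcal K$ of the graph formed by the irregular edges, allowing singletons. Each component meets one of the paths, because $J$ is connected. This proves the second claim.

Let $n_j(\mathcal K)$ be the number of incidences between $\mathcal K$ and regular edges carrying $\g_j$, plus one if $x_j\in\mathcal K$. Summing $\partial J$ over $\mathcal K$ gives $\sum_jn_j(\mathcal K)\g_j=0$. By \eqref{e_rel}, the six numbers $n_j(\mathcal K)$ have the same parity. Since $\sum_{\mathcal K}n_1(\mathcal K)$ is odd, there is a component for which all six are odd. That component meets all three paths, and any of its vertices can serve as $z$.

(b) An irregular edge either lies on no path or has energy $4$. Hence $E(J)\ge\sum_i|\lambda_i|+m$.

Consider a vertex that meets no irregular edge and is not one of the $x_j$. It has at most four edges, so by \eqref{e_rel} each generator appears an even number of times there. Thus the label of $\lambda_i$ can change at no more than $2m+6$ vertices. Given the paths and the irregular edges, the regular edges can therefore be labeled in at most $C^{m+1}$ ways. The irregular edges form connected chains attached to the paths. So, for given paths,
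\[
\sum_Je^{-(\beta-\varepsilon-1)m}\le C(1+Ce^{-\beta})^{\sum_i(|\lambda_i|+1)}\le Ce^{\varepsilon\sum_i|\lambda_i|}.
\]
Consequently $\sum_Ju(J)e^{m+b}$ is at most $C$ times a product of three sums over paths. In the sum for direction $d$, a step $e$ has weight $e^{-\beta+2\varepsilon+t_d\cdot e}$, multiplied by $\exp(1)$ if the step is backward.

We bound this sum with an additional factor $\sum_{y\in\lambda}e^{\xi\dev_d(y-y_0)}$, where $y_0$ is the starting point and $|\xi|\le\alpha$. By \eqref{e_t}, the two forward steps have total weight at most $e^{\xi^2+C\varepsilon}$, both before and after the marked vertex $y$. The two backward steps have total weight at most $Ce^{-2\beta}$. The path gains at most $4r$ levels. Hence, at the price of a factor $e^{4\omega r}$, we may multiply forward steps by $e^{-\omega}$ and backward steps by $e^{\omega}$. With $\omega=\xi^2+C'\varepsilon$, the four steps then weigh at most $1-\varepsilon$ in total. So the sum over paths is at most $Cr^2\varepsilon^{-2}e^{4\omega r}$. By \eqref{e_r},
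\[
\sum_Ju(J)e^{m+b}\le e^{\delta r},\qquad\sum_Ju(J)\sum_{y\in\lambda_i}e^{\xi\dev_{d_i}(y-x_{i+3})}\le e^{\delta r+4\xi^2r}.
\]
Markov's inequality, with $\xi=\pm\alpha/8$, gives (b).
\end{proof}

\section{Comparison with an elastic network}\label{s5}

\subsection{Definition of the wells}

Let $\T=\Z d_1+\Z d_2$ be the triangular lattice with edges $\pm d_1,\pm d_2,\pm d_3$. It contains $3\Z^2$, and the quotient $\T_k=\T/3k\Z^2$ has $3k^2$ vertices. For an oriented edge $e=(v,v')$, we write $\bar e$ for its reverse and $d_e=v'-v$. We abbreviate $\ell_{d_e},\dev_{d_e},t_{d_e}$ to $\ell_e,\dev_e,t_e$.

A \emph{labeling} assigns a generator $g_e=g_{\bar e}$ to each edge of $\T_k$, so that all six generators appear at every vertex and the resulting closed chain on $\T_k$ is null-homologous. Labelings are constructed in Section~\ref{s6.3}. Until then we fix one.

A \emph{placement} is a map $p:\T\to\Z^2$ with $p_{v+3kx}=p_v+Lx$ for all $x\in\Z^2$. It positions the vertices of $\T_k$ in $\Lambda$. Its \emph{strain} and its \emph{total tension} are
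\[
\max_{e=(v,v')}\frac{|p_{v'}-p_v-Rd_e|_\infty}{R}\qquad\text{and}\qquad\cT(p):=\sum_{\{v,v'\}\text{ edge of }\T_k}\tau(p_{v'}-p_v).
\]
We call $p$ \emph{admissible} if its strain is at most $\delta$. In that case the piecewise affine extension of $p/R$ has gradient $\mathrm{Id}+O(\delta)$, so the segments $[p_v,p_{v'}]$ triangulate the torus.

Let $K_e$ be the cone $\{x:|\dev_e(x)|\le\kappa\ell_e(x)\}$. On this cone $\ell_e=|\cdot|_1$. For admissible $p$ define the \emph{diamonds} and the \emph{sleeves}
\begin{align*}
D_v&:=\{x:|x-p_v|_1\le r\},\\
S_e&:=\{x\in(p_v+K_e)\cap(p_{v'}+K_{\bar e}):\ |x-p_v|_1\ge r,\ |x-p_{v'}|_1\ge r\}.
\end{align*}
The sleeve $S_e=S_{\bar e}$ lies within $C\kappa R$ of the segment $[p_v,p_{v'}]$. It meets no diamond other than $D_v$ and $D_{v'}$, and it meets these only at its two end levels. Distinct sleeves are at distance at least $cr$. We number the columns of $S_e$ by the level $\ell_e(\cdot-p_v)$. The part of $S_e$ within distance $3r$ of $p_v$ does not depend on $p_{v'}$.

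\begin{definition}
A closed chain \emph{fits} an admissible placement $p$ if:
\begin{enumerate}
\item[(F1)] each of its edges is contained in a diamond or in a sleeve;
\item[(F2)] its sum over a column of $S_e$ is $g_e$, for every $e$;
\item[(F3)] for every oriented edge $e$, one of the columns $r,\dots,2r-1$ of $S_e$ is single.
\end{enumerate}
Let $\cG$ be the set of contours that fit some admissible placement. Let $\cA$ be the set of configurations that have a contour in $\cG$, and put $\nu=\mu(\,\cdot\mid\cA)$.
\end{definition}

By (F1), the sum in (F2) does not depend on the column. The set $\cG$ is translation invariant. It is nonempty, as one sees by adding lattice paths labeled $g_e$ along the segments.

Suppose that a chain fits $p$. The first single column of $S_e$ is called the \emph{cut} of $e$. Let $x_e$ be the endpoint of its edge that is farther from $p_v$. Let $J_v$ be the part of the chain in $D_v$ and in the six adjacent sleeves, up to and including the cuts. Let $W_e$ be the part in $S_e$ between the cuts of $e$ and $\bar e$. We call these the \emph{pieces} of the chain. Whenever we consider $J_v$, we renumber the generators so that the directions $d_i$ and $-d_i$ carry $\g_i$ and $\g_{i+3}$.

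\begin{lemma}\label{l_struct}
\begin{enumerate}
\item[\emph{(a)}] If a closed chain fits $p$, then so does one of its components. If a contour fits $p$, then each $J_v$ is a star centered at $p_v$, and each $W_e$ is a wall from $x_e$ to $x_{\bar e}$.
\item[\emph{(b)}] Every $\sigma\in\cA$ has exactly one contour $\Gamma$ that contains a noncontractible cycle. It belongs to $\cG$, and its law under $\nu$ is proportional to $w(\Gamma)$. The $\nu$-probability that given distinct contours $\Gamma_1,\dots,\Gamma_n$ occur among the other contours is at most $\prod_je^{-\beta E(\Gamma_j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of a piece equals $g_e$ at each point $x_e$ that the piece contains, and vanishes elsewhere. The boundary values of a connected chain sum to zero. By \eqref{e_rel}, the six boundary points of $J_v$ therefore lie in one component of $J_v$. The same holds for the two boundary points of $W_e$. Hence one component of the whole chain contains all the cuts, and this component fits $p$. Any further component of a piece would be a separate component of the chain. This proves (a).

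It also follows that each $\Gamma\in\cG$ contains closed paths in every homology class of the torus. So a contour disjoint from $\Gamma$ contains only contractible cycles, and is null-homologous. Replacing each piece of $\Gamma$ by labeled paths changes $\Gamma$ by closed chains supported in discs. Thus $\Gamma$ is homologous to the labeling, and is null-homologous too. Consequently $\Gamma$, together with any family of disjoint contours that avoid it, comes from exactly $32$ configurations. Summing over these families gives the law of $\Gamma$. Erasing $\Gamma_1,\dots,\Gamma_n$ gives the last bound.
\end{proof}

\subsection{Local replacement of the network}

For a nonempty connected set $B$ of vertices of $\T_k$, let $\bar B$ consist of $B$ and its neighbors. Let $\cG(p,B)$ be the set of contours that fit some admissible placement equal to $p$ on $\bar B$. For such a contour, the stars $J_v$ with $v\in B$ and the walls $W_e$ with $e$ incident to $B$ do not depend on the rest of the placement.

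\begin{proposition}[Local comparison]\label{p_comp}
\begin{enumerate}
\item[\emph{(a)}] If $p$ and $p'$ are admissible and agree outside $B$, then
\[
\nu\big(\Gamma\in\cG(p,B)\big)\le\exp\big(\cT(p')-\cT(p)+C\delta r|B|\big).
\]
\item[\emph{(b)}] The $\nu$-probability that $\Gamma\in\cG(p,\{v\})$, and that $J_v$ is not good or one of the six adjacent walls is not $r$-straight, is at most $e^{-\alpha^2r/30}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of edges incident to $B$. An orientation $e=(v,v')$ of such an edge is \emph{inner} if $v\in B$, and \emph{outer} otherwise. Write each $\Gamma\in\cG(p,B)$ as
\[
\Gamma=\Gamma_\out+\sum_{v\in B}J_v+\sum_{e\in\mathcal E}W_e .
\]
We fix $\Gamma_\out$. It determines the points $x_e$ for outer $e$, and hence the number
\[
M:=w(\Gamma_\out)\exp\Big(\sum_{e=(v,v')\text{ outer}}t_e\cdot(x_e-p_v)\Big).
\]
Let $\cT_B$ be the part of $\cT$ that comes from $\mathcal E$, and put $a:=\lceil\delta r\rceil$. For any admissible placement, and for $y,y'$ within distance $3r$ of $p_v,p_{v'}$ respectively, the remark after \eqref{e_t} gives
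\begin{equation}\label{e_lin}
\tau(y'-y)=\tau(p_{v'}-p_v)-t_e\cdot(y-p_v)-t_{\bar e}\cdot(y'-p_{v'})+O(\delta r).
\end{equation}

\textbf{(Step 1: factorization.)} We claim that
\begin{equation}\label{e_fact}
\Big|\Psi(\Gamma)-\Psi(\Gamma_\out)-\sum_{e\in\mathcal E}\Psi^\circ(W_e)\Big|\le\varepsilon\sum_{v\in B}E(J_v)+\delta r|B| .
\end{equation}
A set $\Delta$ that meets none of the removed pieces cancels on the left. So does a set that meets $W_e$, has fewer than $ca$ vertices, and lies strictly between the end levels of $W_e$, because such a set meets no other piece.

By \eqref{e_ce}, the sets that meet $J_v$ contribute at most $Ce^{-\beta}E(J_v)$. The remaining sets meet some $W_e$, and either reach one of its end levels or have at least $ca$ vertices. The wall has at most $C(r+j)$ vertices at $j$ levels from an end. For each $e$, these sets therefore contribute at most
\[
C\sum_{j\ge0}(r+j)e^{-\beta\max(j,2)/2}+CR^2e^{-c\beta a}\le\delta r/6 .
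\]
This proves \eqref{e_fact}.

\textbf{(Step 2: upper bound.)} Use \eqref{e_fact}. For fixed stars, sum over the walls by Lemma~\ref{l_wall}, and apply \eqref{e_lin}. Since $t_{-d}=-t_d$, the six linear terms at a vertex $v\in B$ add up to the tilt in $u(J_v)$. Lemma~\ref{l_star}(b) then gives
\begin{equation}\label{e_up}
\sum_{\Gamma\in\cG(p,B)\text{ with this }\Gamma_\out}w(\Gamma)\le M\exp\big(-\cT_B(p)+C\delta r|B|\big).
\end{equation}
If $B=\{v\}$ and we restrict to the event in (b), the same two lemmas give an extra factor $e^{-\alpha^2r/20}+CRe^{-\alpha^2r}$.

\textbf{(Step 3: a new network.)} For each orientation $e=(v,v')$ of an edge of $\mathcal E$, we draw a path of $a$ steps labeled $g_e$, called a \emph{connector}. It starts at $p'_v$ if $e$ is inner and at $x_e$ if $e$ is outer. Each step increases $\ell_e$ and is directed towards the axis of the cone $p'_v+K_e$. Then $|\dev_e(\cdot-p'_v)|$ never exceeds the larger of $\frac43$ and its initial value. Hence the endpoint $y_e$ satisfies
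\begin{equation}\label{e_margin}
|\dev_e(y_e-p'_v)|\le\kappa\,\ell_e(y_e-p'_v)-\kappa a/2 .
\end{equation}
The six connectors at a vertex of $B$ share $O(1)$ edges, and no edge is shared by all six. By \eqref{e_rel}, their sum is connected and has no boundary at $p'_v$.

Now choose any $a$-straight walls $W'_e$ from $y_e$ to $y_{\bar e}$ with labels $g_e$. Let $\Gamma'$ be the sum of $\Gamma_\out$, the connectors and these walls. It is a contour.

The slope of $y_{\bar e}-y_e$ is $s_{d_e}+O(\delta)$, and $\alpha+C\delta\le\kappa/2$. So \eqref{e_margin} and straightness keep $W'_e$ inside both $p'_v+K_e$ and $p'_{v'}+K_{\bar e}$. Take a placement, equal to $p$ on $\bar B$, that is fitted by some $\Gamma$ with the given $\Gamma_\out$. Replace its values on $B$ by those of $p'$. The result is admissible, and $\Gamma'$ satisfies (F1) and (F2) for it. Condition (F3) holds at outer ends because the cuts are unchanged, and at inner ends by straightness. Hence $\Gamma'\in\cG$.

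Moreover, $\Gamma'$ determines $\Gamma_\out$: one removes everything in the new diamonds at $B$ and in the new sleeves beyond the outer cuts. It then determines the walls $W'_e$ as well.

\textbf{(Step 4: lower bound.)} Distinct new walls are at distance at least $ca$. So Step 1 applies to $\Gamma'$, with the connectors in place of the stars. The connectors have energy $a$ each, up to $O(|B|)$ in total. By \eqref{e_t}, the displacement along a connector has scalar product $\beta a+O(a)$ with $t_e$. By Lemma~\ref{l_wall} and \eqref{e_r}, the $a$-straight walls from $y_e$ to $y_{\bar e}$ weigh at least $e^{-\tau(y_{\bar e}-y_e)-\delta r}$. We apply \eqref{e_lin} to $p'$. The terms $\beta a$ cancel, and we find
\begin{equation}\label{e_low}
\sum_{\Gamma'}w(\Gamma')\ge M\exp\big(-\cT_B(p')-C\delta r|B|\big).
\end{equation}

Different choices of $\Gamma_\out$ give disjoint families of contours $\Gamma'\in\cG$. Comparing \eqref{e_up} with \eqref{e_low} and summing over $\Gamma_\out$ proves (a). Taking $p'=p$ proves (b).
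\end{proof}

\section{Proofs}\label{s6}

\subsection{Strain of almost minimizers}

Let $Q$ be the hexagon with vertices $\pm d_i$. For integers $1\le n\le k/2$, the hexagon $v+nQ$ is a union of triangles of $\T$ and embeds in the quotient. We call an admissible placement $p$ an \emph{almost minimizer} if
\begin{equation}\label{e_am}
\cT(p)\le\cT(p')+r|B|
\end{equation}
for every admissible $p'$ that agrees with $p$ outside $B$, whenever $B$ is $\T_k$ or the set of interior vertices of such a hexagon.

\begin{proposition}\label{p_reg}
Under \eqref{e_r}, every almost minimizer has strain at most $\delta/2$.
\end{proposition}

\begin{proof}
Put $\eta:=\sqrt{r/R}$, so that $1/R\le\eta^2$ and $\eta\log k$ is as small as we wish. Let $U(v):=p_v/R-v$, extended affinely to the triangles. It is periodic. For $2\times2$ matrices $A,\xi$ of size $O(\delta)$, let
\[
f_A(\xi):=\sum_{i=1}^3\big[\tau(y_i+\xi d_i)-\tau(y_i)-\nabla\tau(y_i)\cdot\xi d_i\big],\qquad y_i=d_i+Ad_i .
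\]
Each edge borders two triangles, and $\int\nabla U=0$. Hence $\cT(p)/R$ is a fixed multiple of $\int f_A(\nabla U-A)$, plus a term that does not depend on $p$.

Since $I''$ is of order one, the $i$th term of $f_A(\xi)$ is comparable to the squared angle between $y_i$ and $y_i+\xi d_i$, that is, to $\det(y_i,\xi d_i)^2$. The quadratic form $d\mapsto\det(d,\xi d)$ is determined by its values at $d_1,d_2,d_3$, and it vanishes only for scalar $\xi$. Writing $\xi^\circ$ for the trace-free part of $\xi$, we get
\begin{equation}\label{e_conv}
c|\xi^\circ|^2-C|A|^2|\xi|^2\le f_A(\xi)\le C|\xi|^2 .
\end{equation}
Also $|\xi|^2\le2|\xi^\circ|^2+2\det\xi$. Therefore, for periodic or compactly supported $V$,
\begin{equation}\label{e_korn}
\int|\nabla V|^2\le2\int|(\nabla V)^\circ|^2 .
\end{equation}

\textbf{(Step 1: the largest scale.)} Apply \eqref{e_am} with $B=\T_k$ and $p'_v=\lfloor Rv\rfloor$. By \eqref{e_conv} with $A=0$ and by \eqref{e_korn}, the mean of $|\nabla U|^2$ over the torus is at most $C\eta^2$.

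\textbf{(Step 2: decay of the oscillation.)} Fix a vertex $v$. Let $A_n$ be the mean of $\nabla U$ over $v+nQ$, and let $X_n^2$ be the mean of $|\nabla U-A_n|^2$ there. We claim that there are an integer $m\ge4$ and a number $\vartheta=\vartheta(\beta)>0$ such that
\begin{equation}\label{e_decay}
n\ge1/\vartheta,\quad|A_n|+X_n\le\vartheta,\quad\eta\le\vartheta X_n\qquad\text{imply}\qquad X_{\lfloor n/m\rfloor}\le X_n/2 .
\end{equation}

Let $f$ be the quadratic part of $f_0$ at the origin. By \eqref{e_conv} and \eqref{e_korn}, a minimizer $w$ of $\int f(\nabla w)$ in $\frac12Q$ solves a coercive elliptic system with constant coefficients. If the mean of $|\nabla w|^2$ over $Q$ is at most one, interior regularity gives $|\nabla^2w|\le C$ on $\frac14Q$. We fix $m$ so that, for all such $w$, the root mean square oscillation of $\nabla w$ on $Q/m$ is at most $\frac14$.

Suppose that \eqref{e_decay} fails for $\vartheta=1/j$, for every $j$. We index the counterexamples by $j$, and write $n_j,A_j,X_j$ for their values of $n,A_n,X_n$. On $Q$ set
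\[
w_j(x):=\frac{U_j(v_j+n_jx)-n_jA_jx}{n_jX_j}-\text{const},\qquad f_j(\xi):=X_j^{-2}f_{A_j}(X_j\xi),
\]
where the constant makes the mean of $w_j$ zero. Then $f_j\to f$ in $C^1_{\rm loc}$. By \eqref{e_am}, $w_j$ minimizes $\int_Qf_j(\nabla\,\cdot\,)$ up to $o(1)$ among the functions that come from admissible placements and have the same boundary values. Along a subsequence, $w_j\rightharpoonup w$ in $H^1(Q)$, and $|\nabla w_j|^2dx$ converges weakly to a measure $\mathfrak m$.

For $\rho\in(\frac12,\frac34)$ put $\rho_j=\lfloor\rho n_j\rfloor/n_j$. By Fatou's lemma we can choose $\rho$, and a further subsequence, so that $\mathfrak m(\partial(\rho Q))=0$ and the tangential derivatives of $w_j$ are bounded in $L^2(\partial(\rho_jQ))$. The restrictions of $w_j$ to these curves are then uniformly H\"older continuous. After rescaling they converge in $L^2$ to the trace of $w$ on $\partial(\rho Q)$, and hence they converge uniformly.

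Let $\hat w\in H^1(\rho Q)$ have the same trace as $w$, and let $s>0$. Choose a smooth $V$ that is within $s$ of $\hat w$ both in $H^1(\rho Q)$ and uniformly on the boundary. To obtain it, dilate the harmonic extension of the trace and add a compactly supported function. Put
\[
\psi:=2\big(s-\operatorname{dist}(\cdot,\partial(\rho Q))\big)^+ .
\]
At the lattice vertices in $\rho_jQ$, round each component of $V\pm\psi$ down to a value that corresponds to an integer position. Call the results $V_j^\pm$. Rounding changes the gradients by $O(1/(R_jX_j))=o(1)$, and the strain of $V_j^\pm$ tends to zero.

At these vertices let $w_j'$ be the componentwise median of $V_j^-$, $w_j$ and $V_j^+$. At the other vertices let $w_j'=w_j$. For large $j$ the median equals $w_j$ on $\partial(\rho_jQ)$, and it equals the rounded $V$ wherever $\psi=0$. Along any edge, the increment of a median lies between the smallest and the largest of the three increments. So $w_j'$ is admissible, and $|\nabla w'_j|\le C(|\nabla w_j|+|\nabla V|+1)$.

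We use $w_j'$ as a competitor, let $j\to\infty$, and then let $s\to0$. The layer where $\psi>0$ contributes nothing in the limit, by \eqref{e_conv} and the choice of $\rho$. We obtain
\begin{equation}\label{e_ls}
\limsup_j\int_{\rho_jQ}f_j(\nabla w_j)\le\int_{\rho Q}f(\nabla\hat w).
\end{equation}

Conversely, for smooth $V$, the bound \eqref{e_conv} at the base point $A_j+X_j\nabla V$ gives
\[
f_j(\nabla w_j)\ge f_j(\nabla V)+\nabla f_j(\nabla V)\cdot\nabla(w_j-V)+c\,|(\nabla w_j-\nabla V)^\circ|^2-o(1)\,|\nabla w_j-\nabla V|^2 .
\]
Integrating, and letting first $j\to\infty$ and then $V\to w$ in $H^1$, we get
\begin{equation}\label{e_li}
\liminf_j\int_{\rho_jQ}\Big[f_j(\nabla w_j)-c\,|(\nabla w_j-\nabla w)^\circ|^2\Big]\ge\int_{\rho Q}f(\nabla w).
\end{equation}

By \eqref{e_ls} and \eqref{e_li}, $w$ is a minimizer in $\rho Q$, and $(\nabla w_j)^\circ\to(\nabla w)^\circ$ in $L^2(\frac12Q)$. Applying \eqref{e_korn} to a cutoff of $w_j-w$ shows that $\nabla w_j\to\nabla w$ in $L^2(\frac14Q)$. So the oscillation of $\nabla w$ on $Q/m$ is at least $\frac12$. This contradicts the choice of $m$ and proves \eqref{e_decay}.

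\textbf{(Step 3: iteration.)} We may assume that $1/\vartheta\ge2m$. Start from $n=k/2$, where $|A_n|+X_n\le C\eta$ by Step 1. Replace $n$ by $n'=\lfloor n/m\rfloor$ as long as $n\ge1/\vartheta$. We always have $X_{n'}\le2mX_n$ and $|A_{n'}-A_n|\le2mX_n$. While $|A_n|+X_n\le\vartheta$, the claim \eqref{e_decay} gives
\[
X_{n'}\le\max\{X_n/2,\ 2m\eta/\vartheta\}.
\]
There are $O(\log k)$ steps, and $\eta\log k$ is small. So by induction $X_n\le C_\beta\eta$ and $|A_n|\le C_\beta\eta\log k$ throughout. The last hexagon contains at most $C_\beta$ triangles. Hence $|\nabla U|\le C_\beta\eta\log k$ on the triangles at $v$. The vertex $v$ was arbitrary, so the strain is at most $\delta/2$ if $c_\beta$ in \eqref{e_r} is small enough.
\end{proof}

\subsection{The boundary of a well}

We call $\sigma\in\cA$ \emph{typical} if it has the following two properties. First, its contour $\Gamma\in\cG$ fits a placement of strain at most $\delta/2$ for which all stars are good and all walls are $r$-straight. Second, each of its other contours has at most $\alpha r$ edges.

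\begin{lemma}\label{l_typ}
We have $\nu(\sigma\text{ is not typical})\le e^{-\alpha^2r/40}$.
\end{lemma}

\begin{proof}
Whether \eqref{e_am} fails for a given $B$ depends only on the restriction of $p$ to $\bar B$. There are at most $L^{14|B|}$ such restrictions on the torus. For each one that fails, Proposition~\ref{p_comp}(a) gives $\nu(\Gamma\in\cG(p,B))\le e^{-r|B|/2}$. There are $O(k^3)$ sets $B$. So, by \eqref{e_r} and Proposition~\ref{p_reg}, except with probability $e^{-r/4}$ every admissible placement fitted by $\Gamma$ has strain at most $\delta/2$.

By Proposition~\ref{p_comp}(b), except with probability $3k^2L^{14}e^{-\alpha^2r/30}$, all stars are good and all walls are $r$-straight for every such placement. By Lemma~\ref{l_struct}(b), another contour has more than $\alpha r$ edges with probability at most $L^2e^{-\alpha r}$. We add these bounds and use \eqref{e_r}.
\end{proof}

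\begin{lemma}\label{l_int}
No typical configuration belongs to $\partial\cA$.
\end{lemma}

\begin{proof}
Let $p$ be the placement in the definition of a typical configuration, and let $z_v$ be the vertex of $J_v$ given by Lemma~\ref{l_star}(a). Then $z$ is a placement of strain at most $\delta/2+4r/R\le\delta$. We show that $\Gamma$ fits $z$ with room to spare. The pieces below are those defined by $p$. The diamonds, sleeves and columns are those of $z$.

\textbf{(Step 1: location of $\Gamma$.)} Since $J_v$ is good, each $\lambda_i$ lies within $C\alpha r$ of the line through $z_v$ with direction $d_i$. The rest of $J_v$ is within $\alpha r$ of these paths. There are at most $\alpha r$ backward steps, so $\ell_e(x_e-z_v)\ge-2\alpha r$ for every $e=(v,v')$. Thus $x_e$ is within $C\alpha r$ of the ray $z_v+\mathbb R_+d_e$.

By straightness, each vertex $y$ of $W_e$ is within $C\alpha(r+|y-z_v|)$ of that ray. The same holds as seen from $z_{v'}$. Since $\alpha\ll\kappa$, every lattice edge within distance $4\alpha r$ of $\Gamma$ is contained in a diamond or in a sleeve. The middle column of $S_e$ contains a whole column of $W_e$ and no other edge of $\Gamma$, so (F2) holds.

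\textbf{(Step 2: single columns.)} Let $d_e=\pm d_i$ and $j_0=\ell_e(x_e-z_v)$. The columns $r,\dots,2r-1$ of $S_e$ can contain only edges of $W_e$, edges of $\lambda_i$, and irregular edges within $\alpha r$ of $\lambda_i$.

A column below level $j_0$ contains no edge of $W_e$. It is single unless it contains an irregular edge or a backward step, and at most $\alpha r$ columns do. A column above level $j_0+2\alpha r$ contains only edges of $W_e$, and the runs of non-single columns of $W_e$ are shorter than $\alpha r$. Consequently both the first quarter and the last quarter of these $r$ columns contain a single column.

\textbf{(Step 3: one update.)} Changing one spin adds to $d\sigma$ a closed chain supported on a unit square. If this square does not meet $\Gamma$, then $\Gamma$ remains a contour.

Otherwise, let $\tilde\Gamma$ be the sum of $\Gamma$, the added chain, and the at most three other contours that meet the square. It is a union of contours of the new configuration. It differs from $\Gamma$ only within a connected set of at most $4\alpha r$ edges that meets $\Gamma$. By Step 1 it satisfies (F1) for $z$. For every $e$, one of the two single columns of Step 2 is unchanged, so (F2) and (F3) hold too. By Lemma~\ref{l_struct}(a), the new configuration belongs to $\cA$.
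\end{proof}

\subsection{Proof of Theorem~\ref{t_main}}\label{s6.3}

Take $r=\lfloor c_\beta R/(\log k)^2\rfloor$. Then \eqref{e_range} implies \eqref{e_r}. Choose the constant in the definition of $T$ so that $T^{-4}\ge e^{-\alpha^2r/50}$. We first check (a)--(c) for the set $\cA$ of an arbitrary labeling, and then count the sets.

Item (a) follows from Lemmas~\ref{l_typ} and~\ref{l_int}. Item (c) holds because $\Gamma$ contains $9k^2$ disjoint walls with at least $R$ vertices each, and $9k^2R=L^2/R$.

\medskip\noindent\textbf{(Item (b).)} Here $Q$ is the square or the torus in the statement. Suppose that $\sigma$ is typical, and erase all its contours other than $\Gamma$. The contour $\Gamma$ stays within $C\kappa R$ of the segments $[p_v,p_{v'}]$. So each triangle now has a single color on all but a fraction $C\kappa$ of its area. Adjacent triangles have colors that differ by $g_e\ne0$. Pairing the triangles into rhombi, we see that no color occupies more than a fraction $0.6$ of $Q$.

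Erasing a contour with $n$ edges changes at most $n^2$ spins, all in its bounding box. Let $Y$ be the sum of $n^2$ over the other contours that have $n\le\alpha r$ edges and whose bounding box meets $Q$. By Lemma~\ref{l_struct}(b),
\[
\nu(e^{Y/r})\le\exp\Big(|Q|\sum_{n\le r}C^ne^{-\beta n}(e^{n^2/r}-1)\Big)\le e^{\varepsilon|Q|/r}.
\]
Hence $\nu(Y\ge|Q|/10)\le e^{-|Q|/(20r)}\le e^{-r}$. A typical $\sigma$ with $Y<|Q|/10$ is not ordered in $Q$. Lemma~\ref{l_typ} now gives (b).

\medskip\noindent\textbf{(Many labelings.)} Write $v=m_1d_1+m_2d_2$. We label the three edges from $v$ to $v+d_i$ as follows.
\begin{itemize}
\item The edge to $v+d_1$ gets $\g_1$ if $m_1$ is even and $\g_4$ otherwise.
\item The edge to $v+d_2$ gets $\g_2$ if $m_2$ is even and $\g_5$ otherwise.
\item The edge to $v+d_3$ gets $\g_3$ if $m_1$ is even and $\g_6$ otherwise.
\end{itemize}
All six generators appear at each vertex. Since $4$ divides $k$, the pattern is invariant under translation by half the torus along either axis. Every element of $G$ is its own inverse, so the pattern is null-homologous.

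The rhombi with vertices $v,\ v+d_1,\ v+d_1+d_2,\ v+d_2$, where $m_1$ and $m_2$ are even, are disjoint. There are $3k^2/4$ of them, and their sides carry $\g_1$ and $\g_2$ alternately. Exchanging $\g_1$ and $\g_2$ on any subset of these rhombi gives another labeling. We thus have at least $2^{3k^2/4}/(3k^2)\ge2^{k^2/3}$ labelings, no two of which are translates of each other.

\medskip\noindent\textbf{(Disjointness.)} Suppose that $\sigma$ belongs to the sets $\cA$ of two labelings, with placements $p$ and $p'$. By Lemma~\ref{l_struct}(b), the same contour $\Gamma$ fits both. It is within Hausdorff distance $C\kappa R$ of the union of the segments of $p$, and likewise for $p'$. So each triangle of $p$ is within $C\kappa R$ of exactly one triangle of $p'$, and conversely.

This correspondence preserves the two orientations of triangles and adjacency in each of the three directions. It is therefore a translation of $\T_k$. The label of an edge is the sum of $\Gamma$ across the segment that joins the centers of the two adjacent triangles. Hence the two labelings are translates of each other. The sets defined by our labelings are thus disjoint, and the proof is complete. \qed

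\appendix
\section{Appendix}

\subsection{Upper bound on the free energy}

This is a quantitative form of Holley's free energy argument \cite{Hol}. It applies to every nearest-neighbor interaction with finitely many colors and finite couplings.

We use two standard facts. In a rectangle with sides at most $m$ and with any boundary condition, the spectral gap is at least $e^{-C_\beta m}$ \cite{Mar}. The inverse logarithmic Sobolev constant of a finite reversible chain is at most $C\log(1/\mu_{\min})$ times its inverse gap, where $\mu_{\min}$ is the smallest stationary probability \cite{DS}. So in such a rectangle the inverse logarithmic Sobolev constant is also at most $e^{C_\beta m}$.

Cut $\Lambda$ into such rectangles by a grid of $O(L^2/m)$ sites, and split $\Ent(\rho\mid\mu)$ by conditioning on the spins of the grid. The marginal on the grid contributes at most $C_\beta L^2/m$, because every grid configuration has probability at least $e^{-C_\beta L^2/m}$. Given the grid, $\mu$ is a product over the rectangles. By tensorization,
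\[
\Ent(\rho\mid\mu)\le C_\beta L^2/m+e^{C_\beta m}\,\mathcal D\big(\sqrt{d\rho/d\mu}\big),
\]
where $\mathcal D$ is the Dirichlet form. Along the dynamics, $\frac{d}{dt}\Ent(\rho_t\mid\mu)\le-\mathcal D(\sqrt{d\rho_t/d\mu})$. Therefore
\[
F_L(t)\le C_\beta/m+C_\beta\exp\big(-te^{-C_\beta m}\big).
\]
Choosing $m=\lfloor c_\beta\log t\rfloor$ gives the upper bound in Theorem~\ref{t_slow}(b).

\end{document}
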